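\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Weak Brill--Noether on blowups of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coskun and Huizenga conjectured, as a higher rank analogue of the
Segre--Harbourne--Gimigliano--Hirschowitz conjecture, that on a general
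blowup of $\P^2$ the general semistable sheaf with nef first Chern class and
Euler characteristic zero has no cohomology. We show that their conjecture
holds for the blowup in $k$ points if and only if $k\le 9$. The affirmative
part is new for del Pezzo surfaces of degrees $3$, $2$ and $1$ and for nine
points. For ten points we give stable bundles with ample first Chern class,
Euler characteristic zero and arbitrarily many sections, and with more
points we give counterexamples of every rank at least two.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective surface with a polarization $H$, and
let $\bv$ be the Chern character of an $H$-semistable sheaf with
$\chi(\bv)=0$. The moduli space $M_{X,H}(\bv)$ is said to satisfy \emph{weak
Brill--Noether} if one of its sheaves has no cohomology. When the moduli
space is irreducible, this is what is needed for the sheaves that do have
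cohomology to form a theta divisor. On $\P^2$ the property always holds in
rank at least two \cite{GH}, and on Hirzebruch surfaces the exceptions are
known \cite{CH,CH2}. On a general blowup of $\P^2$, already the rank one case
is the problem of interpolation at fat points, the subject of the
Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture.

Coskun and Huizenga proposed the following analogue of SHGH in arbitrary rank
\cite[Conj.~1.7]{CH}. Let $X$ be the blowup of $\P^2$ in $k$ general points,
and let $F$ be the class of the lines through the first point. \emph{If
$c_1(\bv)$ is nef and $H\cdot(K_X+F)<0$, then $M_{X,H}(\bv)$ satisfies weak
Brill--Noether.} They proved this for $k\le 5$ \cite[Thm.~1.6]{CH}, and for
general $k$ when a certain rounding of the slope of $\bv$ has no higher
cohomology \cite[Thm.~1.5]{CH}. Levine and Zhang \cite{LZ} went on to compute
the cohomology of the general sheaf of any character, again for $k\le 5$.
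Zhao \cite{Zhao} obtained results for arbitrary $k$, for polarizations close
to the pullback of a line, by specializing the points to be collinear.

Our purpose here is to decide the conjecture for every $k$. It is true for
$k\le 9$ (Theorem \ref{thm:nine} and Corollary \ref{cor:nine}), and for
$k\le 8$ it holds on every del Pezzo surface. It is false for every $k\ge 10$
(Theorem \ref{thm:ten}). For instance, on the blowup $\pi:X\to\P^2$ in ten
general points, the bundle
\[
\pi^*T_{\P^2}(40)\otimes\sO_X(-23E_1-15E_2-11E_3-\cdots-11E_{10})
\]
has ample first Chern class and Euler characteristic zero, and is stable for
a polarization of the required kind, but every semistable sheaf with its
character has at least two sections. All our counterexamples have rank at
least two, so they leave SHGH itself untouched.

Both halves of the answer come from asking how the general sheaf behaves
under Cremona transformations. For line bundles one may always apply such
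transformations to put the class in standard form. In higher rank the word
``general'' refers to an irreducible stack of sheaves that depends on the
ruling $F$, and a Cremona transformation may move $F$. We show that the
general sheaf does not depend on the ruling once the discriminant of $\bv$ is
at least $(k-1)/8$. For $k\le 9$ a nef first Chern class and vanishing Euler
characteristic force the discriminant to be at least $1$, which is just
enough. We may then pass to standard form and construct a sheaf without
cohomology by hand, following the method of direct sums of line bundles
introduced in \cite{CH}; one family of classes needs a nonsplit extension
instead. For $k\ge 10$ the discriminant can be smaller, and Cremona
transformations then produce characters with unexpected sections.

We proceed in the following order. Section 2 fixes notation and recalls what
we need about prioritary sheaves, and Section 3 proves the independence of
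the ruling. Section 4 treats $k\le 9$. Section 5 gives the counterexamples on
ten points, followed by two further families on more points. The first occurs
in every rank at least two, with first Chern class in standard form. The
second shows that the conjecture cannot be repaired by assuming that the
discriminant is at least $\gamma(k-1)$, for any constant $\gamma<1/8$.

\section{Blowups and prioritary sheaves}

We work over $\mathbb C$. Let $\pi:X\to\P^2$ be the blowup in $k\ge 1$
distinct points $p_1,\dots,p_k$, with exceptional curves $E_1,\dots,E_k$. Let
$L$ be the pullback of a line, and put $K=K_X$ and $F=L-E_1$. We write
$(d;m_1,\dots,m_k)$ for $dL-\sum m_iE_i$, with exponents denoting repetition.
Throughout, we assume that either the points are very general, or $k\le 8$
and $X$ is a del Pezzo surface.

A Chern character $\bv$ of rank $r>0$ is determined by $r$, $c_1(\bv)$ and
$\chi(\bv)$. Its total slope and discriminant are
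\[
\nu=\frac{c_1(\bv)}{r},\qquad
\Delta=\frac{\nu^2}{2}-\frac{\ch_2(\bv)}{r},
\]
and Riemann--Roch reads
\begin{equation}\label{eq:RR}
\chi(\bv)=r\bigl(P(\nu)-\Delta\bigr),\qquad
P(\nu)=1+\tfrac12(\nu^2-K\cdot\nu).
\end{equation}
Semistability is meant in the sense of Gieseker, and $\mu$-stability in the
sense of slopes. We call a sheaf \emph{acyclic} if all of its cohomology
groups vanish, including $H^0$.

The Weyl group $W$ is the group of isometries of $\Pic(X)$ generated by the
reflections $s_\alpha(x)=x+(x\cdot\alpha)\alpha$ in the simple roots
\[
\alpha_0=L-E_1-E_2-E_3\quad(\text{if }k\ge 3),\qquad
\alpha_i=E_i-E_{i+1}\quad(1\le i<k).
\]
It fixes $K$. We use the following classical facts \cite{Nagata,Harbourne}.
For each $w\in W$, the basis $wL,wE_1,\dots,wE_k$ arises from another
presentation of $X$ as a blowup of $\P^2$ in $k$ distinct points, and these
are very general if the original points are. The group $W$ preserves the
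effective, nef and ample classes and the classes of $(-1)$-curves. By a
\emph{ruling} we mean a class in the orbit $WF$. It is the fiber class of a
morphism $X\to\P^1$ with general fiber $\P^1$.

\begin{lem}\label{lem:nef}
Suppose the points are very general, and let $D=(d;m,1^{k-1})$ with $d>m\ge0$
and $D^2\ge 0$. Then $D$ is nef.
\end{lem}

\begin{proof}
On the blowup in $p_1$ alone, $|dL-mE_1|$ is base point free and big, so it
contains a smooth irreducible curve. Specialize $p_2,\dots,p_k$ to distinct
points of this curve away from $E_1$. Its strict transform is then an integral
curve of class $D$ with $D^2\ge0$, so $D$ is nef on the special surface. By
semicontinuity, a class that is effective for very general points is
effective on the special surface, and so meets $D$ nonnegatively.
\end{proof}

\begin{defn}
Let $G$ be a ruling. A torsion-free sheaf $V$ is \emph{$G$-prioritary} if
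$\Ext^2(V,V(-G))=0$. It is \emph{$G$-balanced} if its restriction to a general
fiber of $G$ is a sum of line bundles whose degrees differ by at most $1$.
\end{defn}

The $G$-prioritary sheaves of character $\bv$ form an open substack
$\sP_G(\bv)$ of the stack of coherent sheaves. We rely on the following
theorem of Walter.

\begin{thm}[{\cite[Prop.~2]{Walter}}]\label{thm:walter}
For any ruling $G$ and any character $\bv$ of positive rank, the stack
$\sP_G(\bv)$ is irreducible if it is nonempty.
\end{thm}

(In rank one this is the irreducibility of the Hilbert scheme of points.)

\begin{lem}\label{lem:prioritary}
A $G$-balanced sheaf is $G$-prioritary. So is any torsion-free $H$-semistable
sheaf, if $H$ is ample and $H\cdot(K+G)<0$.
\end{lem}

\begin{proof}
By Serre duality, we must show that $\Hom(V,V(K+G))=0$. In the second case
this follows by comparing slopes. In the first, a nonzero map would remain
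nonzero on a general fiber, since $V$ is torsion-free. But $K+G$ has degree
$-2$ on that fiber, so every summand of the target has smaller degree than
every summand of the source.
\end{proof}

\begin{lem}\label{lem:points}
Let $V$ be a nonzero torsion-free sheaf and let $n\ge 0$. There is a subsheaf
$V'\subset V$ with quotient of length $n$ such that
\[
h^0(V')=\max(h^0(V)-n,0),\qquad h^2(V')=h^2(V).
\]
It has the same rank and first Chern class as $V$, and it is $G$-balanced
whenever $V$ is.
\end{lem}

\begin{proof}
By induction we may take $n=1$. Let $V'$ be the kernel of a surjection
$V\to\sO_p$, where $V$ is locally free at $p$. If $V$ has a nonzero section,
choose $p$ and the surjection so that this section is not killed. The
cohomology is then as stated, and $V'$ agrees with $V$ on a general fiber.
\end{proof}

\section{Changing the ruling}

Two rulings with large intersection number are hard to compare directly. The
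Weyl group lets us join them by a chain of rulings in which neighbors meet
once, and for such a pair a sum of line bundles is enough.

\begin{lem}\label{lem:adjacent}
Suppose $k\ge2$, and put $F_1=L-E_1$ and $F_2=L-E_2$. If $\bv$ has positive
rank and $\Delta(\bv)\ge(k-1)/8$, then some sheaf of character $\bv$ is both
$F_1$-balanced and $F_2$-balanced.
\end{lem}

\begin{proof}
Put $e_1=L-E_1-E_2$ and $e_j=E_{j+1}$ for $2\le j\le k-1$. The classes
$F_1,F_2,e_1,\dots,e_{k-1}$ form a basis of $\Pic(X)$. We have $F_1\cdot
F_2=1$ and $e_j^2=-1$, and all other intersection numbers in this basis
vanish. Write
\[
c_1(\bv)=aF_1+bF_2+\sum_j c_je_j .
\]
Let $r$ be the rank. For an integer $n$ and $0\le i<r$, put
$n^{(i)}=\lfloor(n+i)/r\rfloor$. These $r$ integers are nondecreasing in $i$,
differ by at most $1$, and have sum $n$. Define
\[
D_i=a^{(i)}F_1+b^{(i)}F_2+\sum_j c_j^{(i)}e_j,\qquad
V=\bigoplus_{0\le i<r}\sO_X(D_i).
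\]
Then $c_1(V)=c_1(\bv)$. Since $D_i\cdot F_1=b^{(i)}$ and $D_i\cdot
F_2=a^{(i)}$, the bundle $V$ is balanced for both rulings. Its discriminant
is
\[
\Delta(V)=-\frac1{2r}\sum_i(D_i-\nu)^2
=-\frac1r\sum_i\Bigl(a^{(i)}-\frac ar\Bigr)\Bigl(b^{(i)}-\frac br\Bigr)
+\frac12\sum_j\frac1r\sum_i\Bigl(c_j^{(i)}-\frac{c_j}r\Bigr)^2 .
\]
The first sum on the right is nonnegative by Chebyshev's inequality, as both
sequences are nondecreasing with mean zero. For each $j$, the inner average
in the last term equals $\theta(1-\theta)\le1/4$, where $\theta$ is the
fractional part of $c_j/r$. Hence
\[
\Delta(V)\le(k-1)/8\le\Delta(\bv).
\]
By \eqref{eq:RR}, the integer $n=\chi(V)-\chi(\bv)$ is nonnegative, and Lemma
\ref{lem:points} gives the required subsheaf of $V$.
\end{proof}

\begin{thm}\label{thm:ruling}
Suppose $k\ge2$, and let $\bv$ have positive rank and $\Delta(\bv)\ge(k-1)/8$.
Then for any two rulings $G$ and $G'$, the intersection
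$\sP_G(\bv)\cap\sP_{G'}(\bv)$ is nonempty, and thus open and dense in both
stacks.
\end{thm}

\begin{proof}
By Theorem \ref{thm:walter}, the relation ``$\sP_G(\bv)$ meets
$\sP_{G'}(\bv)$'' is transitive: two nonempty open substacks of an
irreducible stack meet. By Lemmas \ref{lem:prioritary} and
\ref{lem:adjacent}, the relation holds for the pair $(wF_1,wF_2)$ for every
$w\in W$, since we may apply Lemma \ref{lem:adjacent} in the basis
$wL,wE_1,\dots,wE_k$. In particular, every $\sP_G(\bv)$ is nonempty.

Now $F=F_1$ is orthogonal to every simple root other than $\alpha_1$, and
$s_{\alpha_1}F=F_2$. So for any $w\in W$ and any simple reflection $s$,
either $wsF=wF$ or $(wF,wsF)=(wF_1,wF_2)$. Induction on the length of $w$ shows
that $\sP_F(\bv)$ meets $\sP_{wF}(\bv)$, and the theorem follows.
\end{proof}

\section{At most nine points}

In this section $k\le9$. The anticanonical system then contains a smooth
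curve $C$ of genus one, with $C^2=9-k\ge0$. For $k\le 8$ it is ample. For
$k=9$ the points are very general, so the restriction map
$\Pic(X)\to\Pic(C)$ is injective.

We begin with the standard vanishing statements for line bundles.

\begin{lem}\label{lem:line}
Let $D$ be a nef class, possibly zero.
\begin{enumerate}
\item[(1)] $\sO_X(D)$ has no higher cohomology.
\item[(2)] If $E$ is a $(-1)$-curve, then $\sO_X(D+E)$ has no higher
cohomology.
\item[(3)] If $R^2=-2$, $K\cdot R=0$ and $F\cdot R\ge0$, then $\sO_X(R)$ is
acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
The class $D-K=D+C$ is nef, and it is big unless $k=9$ and $D\cdot C=0$. When
it is big, (1) is Kawamata--Viehweg vanishing. Otherwise the Hodge index
theorem gives $D=aC$ with $a\ge0$. The degree zero bundles $\sO_C(iC)$ for
$1\le i\le a$ are nontrivial, hence acyclic, so $\sO_X(aC)$ has the same
cohomology as $\sO_X$.

Part (2) follows from (1) and the sequence
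\[
0\to\sO_X(D)\to\sO_X(D+E)\to\sO_{\P^1}(D\cdot E-1)\to0 .
\]

For (3), we have $\chi(\sO_X(R))=0$, and $H^2$ vanishes because $(K-R)\cdot
F<0$. It remains to see that $R$ is not effective. For $k\le8$ this is clear,
as $C$ is ample and $C\cdot R=0$. For $k=9$, write an effective representative
as $aC+R'$, where $R'$ does not contain $C$. Then $R'$ is disjoint from $C$,
so $R'=0$ by injectivity of restriction. This contradicts $R^2=-2$.
\end{proof}

Let $\Lambda\subset\Pic(X)$ be the monoid generated by those of the classes
\[
F,\qquad L,\qquad Q=2L-E_1-E_2,\qquad
C_j=3L-E_1-\cdots-E_j\quad(3\le j\le k)
\]
that are defined on $X$. They are all nef. Indeed, $Q=(L-E_1)+(L-E_2)$, and
$C_j$ is pulled back from the image of $C$ on the blowup in the first $j$
points, an integral curve of self-intersection $9-j$. We call the $C_j$ the
\emph{cubic} generators. The degree of a generator on $F$ is $0$ for $F$, $1$
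for $L$ and $Q$, and $2$ for the cubics.

The next lemma is the usual reduction to standard form; see \cite{Harbourne}.

\begin{lem}\label{lem:standard}
Every nef class is $W$-equivalent to an element of $\Lambda$.
\end{lem}

\begin{proof}
Let $c=(d;m_1,\dots,m_k)$ be nef, and put $m_j=0$ for $j>k$. We may assume
$m_1\ge m_2\ge\cdots\ge0$. If $k\le 2$, nefness gives $d\ge m_1+m_2$. If
$k\ge3$ and $d<m_1+m_2+m_3$, then $s_{\alpha_0}$ lowers $d$. Since $d$ stays
nonnegative, repeated reflecting and reordering eventually gives
$d\ge m_1+m_2+m_3$. Then
\[
c=(d-m_1-m_2-m_3)L+(m_1-m_2)F+(m_2-m_3)Q+\sum_{j\ge3}(m_j-m_{j+1})C_j
\]
lies in $\Lambda$.
\end{proof}

We would like to distribute the generators of a class in $\Lambda$ among $r$
line bundles. The cubic generators prevent the sum from being balanced, but
the defect can be repaired two summands at a time. One class has to be treated
separately.

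\begin{lem}\label{lem:extension}
Suppose $k=9$ and $a\ge0$. There is an acyclic bundle of rank two with first
Chern class $(2a+1)C$ whose restriction to a general fiber of $F$ is
$\sO_{\P^1}(2a+1)^2$.
\end{lem}

\begin{proof}
Put $E=E_1$, and consider the extension
\[
0\to\sO_X(C-E)\to U\to\sO_X(E)\to0
\]
given by a general class $\eta\in H^1(\sO_X(C-2E))$. Both line bundles have
degree $1$ on $F$, so $U(aC)$ has the required first Chern class and
splitting. We show that it is acyclic.

The bundle $U(-C)$ is an extension of $\sO_X(K+E)$ by $\sO_X(-E)$. These are
Serre dual to each other and acyclic, so $U(-C)$ is acyclic. It therefore
suffices to show that $U(iC)|_C$ is acyclic for $0\le i\le a$. This
restriction is an extension of a line bundle of degree $1$ by one of degree
$-1$. It is thus acyclic exactly when the connecting map of one-dimensional
spaces
\[
H^0(\sO_C(iC+E))\to H^1(\sO_C((i+1)C-E))
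\]
is nonzero. If $\sigma_i$ spans the source, its image is the image of $\eta$
under
\[
H^1(\sO_X(C-2E))\longrightarrow H^1(\sO_C(C-2E))
\xrightarrow{\ \sigma_i\ }H^1(\sO_C((i+1)C-E)).
\]
The first map is surjective, since $H^2(\sO_X(-2E))$ is dual to
$H^0(\sO_X(K+2E))=0$. The second is surjective, since multiplication by
$\sigma_i$ is an injection of sheaves on $C$ with finite length cokernel. So a
general $\eta$ has nonzero image for each of the finitely many $i$.
\end{proof}

\begin{lem}\label{lem:ranktwo}
Let $c\in\Lambda$ satisfy $c\cdot F=2n$. There is a bundle of rank two with
first Chern class $c$ and no higher cohomology whose restriction to a general
fiber of $F$ is $\sO_{\P^1}(n)^2$.
\end{lem}

\begin{proof}
Write $c$ as a sum of generators. An even number of them have degree $1$ on
$F$. If the number of cubics is also even, divide the generators of each
positive degree equally between two classes $A,B\in\Lambda$, and put the
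copies of $F$ in either. Then $\sO_X(A)\oplus\sO_X(B)$ works by Lemma
\ref{lem:line}. If the number of cubics is odd and there are generators of
degree $1$, first put one cubic in $A$ and two generators of degree $1$ in
$B$, and then divide the rest in the same way.

We may thus assume that $c$ is a sum of an odd number of cubics and some
copies of $F$. We will use the identities
\begin{align}
C_j&=E_1+(3L-2E_1-E_2-\cdots-E_j)&&(3\le j\le7),\label{eq:a}\\
F+C_j&=(L-E_2-E_3)+(3L-2E_1-E_4-\cdots-E_j)&&(j=8,9),\label{eq:b}\\
2C_8+C_j&=(C_j+E_1)+(2C_8-E_1)&&(j=8,9).\label{eq:c}
\end{align}
Each right side has the form $Z_1+Z_2$ with $Z_1\cdot F=Z_2\cdot F$. We claim
that each $Z_i$ is either nef or the sum of a nef class and a $(-1)$-curve.
Indeed, the second terms of \eqref{eq:a} and \eqref{eq:b} have the form
$(3;2,1^l)$ with $2\le l\le6$, up to permutation and zero entries. Reflection
in $\alpha_0$ turns this into the class of conics through $l-1$ of the points.
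That class is nef for $l\le5$ and is a $(-1)$-curve for $l=6$. Similarly,
$2C_8-E_1=(6;3,2^7)$ reduces through $(5;2^6,1^2)$ and $(4;2^3,1^5)$ to
$(2;1^5)$, so it is a $(-1)$-curve. The claim is clear for the other terms.

Suppose the generators of $c$ include those on the left side of one of the
three identities. The remaining generators include an even number of cubics,
so their sum is $A+B$ with $A,B\in\Lambda$ and $A\cdot F=B\cdot F$. By Lemma
\ref{lem:line}, $\sO_X(A+Z_1)\oplus\sO_X(B+Z_2)$ is as required.

Otherwise no cubic $C_j$ with $j\le7$ occurs, $F$ does not occur, and $C_8$
occurs at most once. So either $c=C_8+2aC$, with $a=0$ if $k=8$, or $k=9$ and
$c=(2a+1)C$. The second case is Lemma \ref{lem:extension}. In the first, put
$R=aC+C_8-E_1$. Then $R^2=-2$, $K\cdot R=0$ and $F\cdot R=2a+1$, so
$\sO_X(aC+E_1)\oplus\sO_X(R)$ works by parts (2) and (3) of Lemma
\ref{lem:line}.
\end{proof}

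\begin{prop}\label{prop:balanced}
For every $c\in\Lambda$ and $r\ge1$, there is an $F$-balanced bundle of rank
$r$ with first Chern class $c$ and no higher cohomology.
\end{prop}

\begin{proof}
Among all expressions $c=D_1+\cdots+D_r$ with $D_i\in\Lambda$, choose one
minimizing $\sum(D_i\cdot F)^2$. If $D_i\cdot F\ge D_l\cdot F+3$, we could move
a generator of degree $1$ or $2$ from $D_i$ to $D_l$ and lower this sum. So
the degrees $D_i\cdot F$ lie in $\{n,n+1,n+2\}$ for some $n$.

The bundle $\bigoplus\sO_X(D_i)$ has no higher cohomology. As long as it has
line bundle summands $\sO_X(D_i)$ and $\sO_X(D_l)$ of degrees $n$ and $n+2$,
replace that pair by the bundle which Lemma \ref{lem:ranktwo} attaches to
$D_i+D_l$. The new summand restricts to $\sO_{\P^1}(n+1)^2$ on a general
fiber. When the process stops, one of the degrees $n$ and $n+2$ no longer
occurs.
\end{proof}

\begin{thm}\label{thm:nine}
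Let $X$ be a del Pezzo surface obtained by blowing up $\P^2$ in $1\le k\le8$
points, or the blowup of $\P^2$ in nine very general points. Let $\bv$ have
positive rank, with $c_1(\bv)$ nef and $\chi(\bv)\le0$. Then for every ruling
$G$ the stack $\sP_G(\bv)$ is nonempty, and its general sheaf $V$ has
$H^0(V)=H^2(V)=0$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:standard}, we may choose the presentation of $X$ as a blowup
so that $c_1(\bv)\in\Lambda$. Let $F$ be the ruling attached to this
presentation. Proposition \ref{prop:balanced} gives an $F$-balanced bundle
$V_0$ with the rank and first Chern class of $\bv$, and with
$h^0(V_0)=\chi(V_0)$ and $h^2(V_0)=0$. Apply Lemma \ref{lem:points} with
$n=\chi(V_0)-\chi(\bv)\ge h^0(V_0)$. The result is a sheaf in $\sP_F(\bv)$ with
$H^0=H^2=0$. By semicontinuity and Theorem \ref{thm:walter}, the same vanishing
holds on a dense open substack of $\sP_F(\bv)$.

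If $k=1$ there is no other ruling. Otherwise, since $\nu$ is nef and $-K$ is
effective, \eqref{eq:RR} gives
\[
\Delta(\bv)\ge P(\nu)=1+\tfrac12(\nu^2-K\cdot\nu)\ge1\ge\frac{k-1}8 .
\]
Theorem \ref{thm:ruling} now transfers the conclusion to every ruling $G$.
\end{proof}

\begin{cor}\label{cor:nine}
Let $X$ be as in Theorem \ref{thm:nine}, and let $H$ be an ample class with
$H\cdot(K+G)<0$ for some ruling $G$. If $\bv$ has positive rank, $c_1(\bv)$ is
nef, $\chi(\bv)=0$ and $M_{X,H}(\bv)$ is nonempty, then $M_{X,H}(\bv)$
satisfies weak Brill--Noether. In particular, the conjecture of Coskun and
Huizenga holds for $k\le9$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:prioritary}, the semistable sheaves form a nonempty open
substack of the irreducible stack $\sP_G(\bv)$. It therefore meets the open
substack of acyclic sheaves.
\end{proof}

\begin{rem}
If $H=(d;m_1,\dots,m_k)$ is in standard form and $3\le k\le7$, then
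\[
H\cdot(K+F)=-2d+m_2+\cdots+m_k\le-2m_1-m_2+(k-4)m_3 .
\]
So the corollary covers every polarization on a cubic surface, and every
polarization other than the multiples of $-K$ on a del Pezzo surface of
degree $2$.
\end{rem}

\section{Ten or more points}

We now assume that the points are very general. The unexpected sections will
always come from a line bundle that is forced to map to every semistable
sheaf. The following form of this obstruction is close to the one discussed in
the introduction of \cite{CH}. The difference is that our line bundles are
effective because their Euler characteristic is positive.

\begin{lem}\label{lem:obstruction}
Let $H$ be ample and let $\bv$ have positive rank. Suppose $A$ is a divisor
with
\[
A\cdot L\ge0,\qquad \chi(\bv(-A))>0,\qquad (\nu-A-K)\cdot H>0 .
\]
Then every $H$-semistable sheaf $V$ of character $\bv$ has
$h^0(V)\ge\chi(\sO_X(A))$.
\end{lem}

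\begin{proof}
The group $H^2(V(-A))$ is dual to $\Hom(V,\sO_X(A+K))$, which vanishes by
semistability. Hence $h^0(V(-A))>0$, and there is an injection
$\sO_X(A)\to V$. Finally, $H^2(\sO_X(A))=0$ since $(K-A)\cdot L<0$. Thus
$h^0(V)\ge h^0(\sO_X(A))\ge\chi(\sO_X(A))$.
\end{proof}

\begin{lem}\label{lem:pullback}
Let $S$ be a $\mu$-stable bundle on $\P^2$ and let $V=\pi^*S\otimes\sO_X(D)$.
Let $A$ be a divisor with $A\cdot L\ge0$, $\chi(V(-A))>0$ and
$(\nu(V)-A)\cdot L\ge0$. Then there is an ample $H$ with $H\cdot(K+F)<0$ such
that $V$ is $\mu$-stable for $H$, and every $H$-semistable sheaf with the
character of $V$ has $h^0\ge\chi(\sO_X(A))$.
\end{lem}

\begin{proof}
Fix an ample class $H_1$, and take $H=NL+H_1$ with $N$ large. Since
$L\cdot(K+F)=-2$ and $(\nu(V)-A-K)\cdot L\ge3$, we have $H\cdot(K+F)<0$, and
Lemma \ref{lem:obstruction} applies.

Let $r$ be the rank of $S$, and let $V'\subset\pi^*S$ be a nonzero subsheaf of
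smaller rank. Away from the exceptional curves it agrees with a subsheaf of
$S$, of degree $c_1(V')\cdot L$. So $\mu_L(V')\le\mu_L(\pi^*S)-1/r^2$. The
slopes $\mu_{H_1}(V')$ are bounded above independently of $V'$. Hence
$\pi^*S$, and with it $V$, is $\mu$-stable for $H$ when $N$ is large.
\end{proof}

To reach ten points we need one ample class of small self-intersection on
which $K$ is positive. We obtain it from the theorem of Ciliberto, Dumitrescu,
Miranda and Ro\'e \cite{CDMR}: for ten very general points and positive
integers $d,m$, the class $(d;m^{10})$ is not effective if $d/m<117/37$.

\begin{lem}\label{lem:ample}
Suppose $k=10$. For every integer $t$, the class
\[
c_t=\bigl(19+16t^2;\ 6+8t^2+4t,\ 6+8t^2-4t,\ (6+4t^2)^8\bigr)
\]
is ample, with $c_t^2=1$ and $K\cdot c_t=3$.
\end{lem}

\begin{proof}
The class $c_0=(19;6^{10})$ has the stated intersection numbers and is
positive on each $E_i$. Let $Z=(d;m_1,\dots,m_{10})$ be any other integral
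curve, so that $d>0$ and $m=\sum m_i\ge0$. Adding up its cyclic permutations
shows that $(10d;m^{10})$ is effective. Hence $m\le370d/117$, and
\[
c_0\cdot Z=19d-6m\ge 3d/117>0 .
\]
So $c_0$ is ample by the Nakai--Moishezon criterion.

It remains to show that each $c_t$ is $W$-equivalent to $c_0$. Put
$R_1=(4;3,1,1^8)$ and $R_2=(4;1,3,1^8)$. The class $R_1$ reduces through
$(3;2,1^7)$ and $(2;1^6)$ to $\alpha_0$, so $s_{R_1}\in W$. We have
\[
c_t=c_0+2t(t+1)R_1+2t(t-1)R_2,\qquad c_0\cdot R_1=4,\qquad R_1\cdot R_2=2 .
\]
Thus $c_t\cdot R_1=4-8t$, and it follows that $s_{R_1}c_t=c_{1-t}$. Also
$s_{\alpha_1}c_t=c_{-t}$. Hence $s_{R_1}s_{\alpha_1}c_t=c_{t+1}$.
\end{proof}

\begin{thm}\label{thm:ten}
Let $X$ be the blowup of $\P^2$ in $k\ge10$ very general points, and let
$t\ge2$. Pull $c_t$ back from the blowup in the first ten points, and put
\[
D_t=\tfrac12(c_t-3L),\qquad V_t=\pi^*T_{\P^2}\otimes\sO_X(D_t).
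\]
Then $\chi(V_t)=0$, and $c_1(V_t)=c_t$ is nef, and ample if $k=10$. There is an
ample $H$ with $H\cdot(K+F)<0$ such that $V_t$ is $\mu$-stable for $H$, and
every $H$-semistable sheaf with the character of $V_t$ has $h^0\ge2t-2$. In
particular, the conjecture of Coskun and Huizenga fails for every $k\ge10$.
\end{thm}

\begin{proof}
The class $D_t$ is integral, as $c_t$ has odd degree and even multiplicities.
The tangent bundle of $\P^2$ is $\mu$-stable with discriminant $3/8$. For
$\nu=c_t/2$, Lemma \ref{lem:ample} gives
\[
P(\nu)=1+\tfrac12\bigl(\tfrac14-\tfrac32\bigr)=\tfrac38,
\]
so $\chi(V_t)=0$.

Put $\xi=L-2E_1$ and $A=D_t+L+E_1=\nu-\xi/2$. Then $A\cdot L>0$ and
$(\nu-A)\cdot L=1/2$. Moreover,
\[
\chi(V_t(-A))=\chi\bigl(\pi^*T_{\P^2}(-1)\otimes\sO_X(-E_1)\bigr)=3-2=1 .
\]
Since $\xi^2=-3$, $K\cdot\xi=-1$ and $c_t\cdot\xi=7-8t$, we find
\[
\chi(\sO_X(A))=P(\nu)-\frac{c_t\cdot\xi}4+\frac{\xi^2}8+\frac{K\cdot\xi}4=2t-2 .
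\]
Now apply Lemma \ref{lem:pullback}.
\end{proof}

\begin{rem}
The case $t=2$ is the example in the introduction. There the sections are
products of the section of $T_{\P^2}(-1)$ vanishing at $p_1$ with the forms of
degree $41$ having multiplicities $22,15,11^8$. Generality of the points is
used only for the ampleness of $c_t$, which is an open condition. So for fixed
$t$ the theorem holds on a dense Zariski open set of configurations.
\end{rem}

The bundles $V_t$ are rigid and of rank two, and their first Chern classes are
far from standard form. None of these features is essential.

\begin{prop}\label{prop:allranks}
Let $S$ be a $\mu$-stable bundle on $\P^2$ of rank $r\ge2$ with $c_1(S)=1$ and
$\chi(S)\le0$. For infinitely many $k$ there is a twist $V$ of $\pi^*S$ with
the following properties. We have $\chi(V)=0$, and
$c_1(V)=(d;m_1,\dots,m_k)$ is nef, with $m_1\ge\cdots\ge m_k\ge 0$ and
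$d\ge m_1+m_2+m_3$. The bundle $V$ is $\mu$-stable for an ample $H$ with
$H\cdot(K+F)<0$, and $M_{X,H}(\ch V)$ does not satisfy weak Brill--Noether.
\end{prop}

\begin{proof}
Take a large integer $n$ with $r\mid n+\chi(S)$, and put
\[
k=3n+\frac{n+\chi(S)}r,\qquad D=(n;n-2,1^{k-1}),\qquad
V=\pi^*S\otimes\sO_X(D).
\]
For any integer $l$ we have $\chi(S(l))=\chi(S)+l+rl(l+3)/2$, and twisting
$\pi^*S(l)$ by $-mE_i$ lowers the Euler characteristic by $rm(m+1)/2$. Hence
\[
\chi(V)=\chi(S)+n+r(3n-k)=0 .
\]
Since $r\ge2$, we have $D^2=4n-3-k\ge0$ for large $n$. So $D$ is nef by Lemma
\ref{lem:nef}, and $c_1(V)=rD+L$ is nef and satisfies the stated inequalities.

Put $b=r+1-\chi(S)>0$ and
\[
A=D-bL+(b+1)E_1=(n-b;n-b-3,1^{k-1}).
\]
The same formulas give $\chi(V(-A))=\chi(S)+b-r=1$, and
$(\nu(V)-A)\cdot L=b+1/r>0$. Finally,
\[
\chi(\sO_X(A))=4(n-b)-1-k=n-\frac{n+\chi(S)}r-4b-1 .
\]
For large $n$ this is positive, as is $A\cdot L$, so Lemma \ref{lem:pullback}
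applies.
\end{proof}

\begin{rem}
Such bundles $S$ exist in every rank $r\ge2$, in moduli spaces of arbitrarily
large dimension \cite{DLP}. So the conjecture fails in every rank at least
two, and for arbitrarily large moduli spaces.
\end{rem}

The discriminant in Proposition \ref{prop:allranks} is small compared to $k$.
Our last examples come asymptotically up to the bound of Theorem
\ref{thm:ruling}. They are extensions of line bundles, stable for a
polarization just across a wall, in the manner of Qin \cite{Qin}. Rank two
bundles of this general kind on blowups in ten or more points were used in
\cite{CH3} to produce disconnected moduli spaces.

\begin{prop}\label{prop:eighth}
Let $u\ge3$ and $k=4u^2-3u+2$. There are a bundle $V$ of rank two and an ample
$H$ with $H\cdot(K+F)<0$ such that $V$ is $\mu$-stable for $H$, $c_1(V)$ is
nef,
\[
\chi(V)=0,\qquad \Delta(V)=\frac{k-2-4u}8,
\]
and every $H$-semistable sheaf with the character of $V$ has $h^0\ge u-1$.
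\end{prop}

\begin{proof}
Put $n=k-1$ and $\Sigma=E_2+\cdots+E_k$, and define
\[
A=(2u-2)L+uF-\Sigma,\qquad B=(2u-3)L-uF,\qquad \xi=A-B=L+2uF-\Sigma .
\]
Then $\xi^2=4u+1-n$ and $K\cdot\xi=n-4u-3$. Riemann--Roch gives
\[
\chi(\sO_X(A))=u-1=-\chi(\sO_X(B)),\qquad
\chi(\sO_X(-\xi))=0,\qquad
\chi(\sO_X(\xi))=4u+3-n<0 .
\]
By the last inequality there is a nonsplit extension
\[
0\to\sO_X(A)\to V\to\sO_X(B)\to0 .
\]
It has $\chi(V)=0$, $\chi(V(-A))=1$ and $\Delta(V)=-\xi^2/8=(k-2-4u)/8$. Its
first Chern class $(4u-5)L-\Sigma$ is nef by Lemma \ref{lem:nef}, since
$(4u-5)^2\ge n$.

To construct $H$, put $M=L+(2u+1)F$, so that $M^2=4u+3\le n$. By Lemma
\ref{lem:nef}, $M$ minus any $4u+3$ of the curves $E_2,\dots,E_k$ is nef.
Averaging shows that $nM-(4u+3)\Sigma$ is nef. The class
\[
H_0=nM-(4u+2)\Sigma
\]
is a positive combination of this class and $M$. Now $M$ is big and nef, and
positive on every curve other than $E_2,\dots,E_k$, and $H_0$ is positive on
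those. So $H_0$ is ample. We compute
\[
H_0\cdot\xi=0,\qquad H_0\cdot(K+F)=-2n .
\]
By perturbing a multiple of $H_0$, we find an ample $H_1$ with
$H_1\cdot\xi<0$. Put $H=NH_0+H_1$ with $N$ large, so that $H\cdot(K+F)<0$.

Let $\sO_X(D)\to V$ be nonzero. If it factors through $\sO_X(A)$, then
\[
D\cdot H\le A\cdot H=\nu\cdot H+\tfrac12\,\xi\cdot H_1<\nu\cdot H .
\]
Otherwise $B-D$ is effective, and it is nonzero because the extension does not
split. Then
\[
D\cdot H\le B\cdot H-N=\nu\cdot H-\tfrac12\,\xi\cdot H_1-N<\nu\cdot H
\]
for large $N$. So $V$ is $\mu$-stable for $H$. Finally, $A\cdot L>0$ and
$(\nu-A-K)\cdot H=-\frac12\xi\cdot H-K\cdot H>0$, so Lemma
\ref{lem:obstruction} applies.
\end{proof}

In these examples $\Delta(V)/(k-1)$ tends to $1/8$. We do not know whether the
conjecture holds for $k\ge10$ under the additional hypothesis
$\Delta(\bv)\ge(k-1)/8$. By Theorem \ref{thm:ruling}, that question reduces to
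the case in which $c_1(\bv)$ is in standard form.

\end{document}
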